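\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{defn}[teo]{Definition}
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\title{Sharp conditions for weak survival\\ of branching random walks on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study global survival for branching random walks on multigraphs of bounded degree. For every such multigraph we express the weak critical value as the inverse of a branching number, and we give necessary and sufficient conditions for survival at this value and for the existence of a pure weak phase. Let $D_n$ be the largest ratio between the numbers of paths of length $n$ leaving two vertices. We prove that the critical process dies out if $\sum_n 1/D_n=\infty$. In the non-oriented case we prove that a pure weak phase is equivalent to nonamenability if $D_n\le n^{1/2+o(1)}$. Both conditions are sharp; Bertacchi and Zucca had obtained these conclusions for a class on which $D_n$ is bounded. Finally, we identify the weak critical value and prove critical extinction on all unimodular random multigraphs of bounded degree and on Galton--Watson trees with bounded, positive offspring numbers.
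\end{abstract}

\section{Introduction}\label{sec:intro}

Population models on inhomogeneous graphs may have phases which are never seen on $\Z^d$, and one would like to read these phases off the geometry of the graph. The branching random walk (BRW) is among the simplest models for which this problem arises. Let $X$ be a connected multigraph of bounded degree, with $n_{xy}$ edges from $x$ to $y$. In the $\lambda$-BRW, particles die at rate $1$ and send offspring along each outgoing edge at rate $\lambda$. Thus the number $\eta(x)$ of particles at $x$ changes as follows:
\[
\eta(x)\to\eta(x)-1 \ \text{ at rate } \eta(x),\qquad
\eta(x)\to\eta(x)+1 \ \text{ at rate } \lambda\sum_{y}\eta(y)\,n_{yx}.
\]
Starting from one particle, we speak of
\begin{enumerate}[$(i)$]
\item \textit{weak} (global) \textit{survival} if, with positive probability, the population never dies out;
\item \textit{strong} (local) \textit{survival} if, with positive probability, a given site is occupied at arbitrarily large times.
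\end{enumerate}
The corresponding critical values satisfy $\lambda_w\le\lambda_s$, and a \textit{pure weak phase} exists when the inequality is strict. Local survival is understood: it occurs exactly when $\lambda>1/M_s$, where $M_s$ is the growth rate of the number of closed paths \cite{PS,BZ1}.

For global survival there are three basic problems: to find $\lambda_w$, to decide what happens at $\lambda_w$, and to decide whether $\lambda_w<\lambda_s$. Bertacchi and Zucca \cite[Theorems 3.9 and 3.12]{BZ1} solved them for $\cF$-multigraphs, that is, those with a finite quotient in the sense recalled in Section~\ref{sec:multi}. On such a multigraph $\lambda_w=1/M_w$, where $M_w$ is the growth rate of the number of all paths, and the critical process dies out. If the multigraph is non-oriented, a pure weak phase is equivalent to nonamenability. This extended Stacey's theorem on quasi-transitive graphs \cite{St}. Without some regularity the equivalence fails in both directions \cite{PS}.

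Later work carried these results to more general processes with a finite quotient \cite{BZ2,BZ3}, and proved $\lambda_w=1/M_w^-$ (the lower growth rate) under uniformity assumptions \cite{BZ2,BCZ}. In general, $\lambda_w$ has been characterized through the existence of bounded solutions of linear inequalities \cite{BZ2}; see \cite{MT} for general state spaces and \cite{BZ4} for a recent account. On weighted graphs the critical process may survive \cite{BZ2}, and $\lambda_w$ may exceed $1/M_w^-$ \cite{BCZ}. The paper \cite{BCZ} leaves open the search for an explicit expression for $\lambda_w$, and notes that on Galton--Watson trees only bounds are known.

We address the three problems in three ways. First, we answer them with no regularity assumption. The survival probability is exactly a capacity of the tree of paths, $\lambda_w$ is the inverse of the branching number of this tree, and the absence of a pure weak phase is equivalent to a weighted F\o lner condition (Theorem~\ref{th:general}). The notions and methods of this step are those of Lyons \cite{Ly1,Ly2}; what we add is their application to the BRW.

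Second, and this is our main result, we find how irregular a multigraph may be before the conclusions of \cite{BZ1} break down. Irregularity is measured by the \textit{distortion} $D_n$, the largest ratio between the numbers of paths of length $n$ leaving two vertices. It is bounded on $\cF$-multigraphs. The three conclusions have three different thresholds:
\begin{center}
\begin{tabular}{lll}
\textit{conclusion} & \textit{holds if} & \textit{may fail if}\\[2pt]
$\lambda_w=1/M_w$ & $D_n=e^{o(n)}$ & $D_n\le(1+\eps)^n$\\
extinction at $\lambda_w$ & $\sum_n1/D_n=\infty$ & $D_n=O(n\log^2 n)$\\
pure weak phase $\Leftrightarrow$ nonamenability & $D_n\le n^{1/2+o(1)}$ & $D_n=O(n^{1/2+\eps})$
\end{tabular}
\end{center}
Here $\eps>0$ is arbitrary, and the last line concerns non-oriented multigraphs. The sufficient condition in the first line follows from \cite[Theorem 3.4]{BZ1}; the rest is proved in Theorems~\ref{th:critical}, \ref{th:nonam} and \ref{th:sharp}. All three counterexamples are non-oriented. One of them survives globally at $\lambda_w=\lambda_s$, which answers a question in \cite[Section 5]{BZ1}.

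Third, we show that statistical homogeneity can replace bounds on the distortion in the first two lines. On every unimodular random multigraph of bounded degree, $\lambda_w=1/M_w$ and the critical process dies out (Theorem~\ref{th:unimod}). This determines $\lambda_w$ on Galton--Watson trees and gives an exact criterion for their pure weak phase (Corollary~\ref{cor:GW}).

The paper is organized as follows. Section~\ref{sec:def} contains the notation and the known facts that we use. In Section~\ref{sec:main} we treat in turn the critical value, nonamenability and random multigraphs, and then construct the examples. Section~\ref{sec:weighted} deals with weighted graphs and Section~\ref{sec:open} with open questions.

\section{Basic definitions and preliminaries}\label{sec:def}

\subsection{Multigraphs}\label{sec:multi}

A multigraph is a countable set $X$ with a nonzero matrix $N=(n_{xy})_{x,y\in X}$ of nonnegative integers; $n_{xx}$ is the number of loops at $x$. We always assume that $N$ is irreducible and that $M:=\sup_x\sum_yn_{xy}<\infty$. The multigraph is \textit{non-oriented} if $N$ is symmetric. We write $Nf(x):=\sum_yn_{xy}f(y)$ and fix a vertex $o$.

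A \textit{path} $\pi=(x_0,\dots,x_k)$ has length $|\pi|=k$ and multiplicity $n(\pi):=\prod_{i<k}n_{x_ix_{i+1}}$, which is required to be positive. Paths are counted with multiplicity, so that $T^n_x:=N^n\one(x)$ is the number of paths of length $n$ from $x$. Put
\[
M_s:=\limsup_n\,(N^n(o,o))^{1/n},\quad M_w^-:=\liminf_n\,(T^n_o)^{1/n},\quad M_w:=\limsup_n\,(T^n_o)^{1/n}.
\]
These numbers do not depend on $o$, and $1\le M_s\le M_w^-\le M_w\le M$. By \cite[Theorem 3.1]{BZ1} and \cite[Section 4]{BZ2},
\begin{equation}\label{eq:known}
1/M_w^-\le\lambda_w\le\lambda_s=1/M_s .
\end{equation}

For $S\subseteq X$ let $|\partial_ES|:=\sum_{x\in S,\,y\notin S}n_{xy}$. The multigraph is \textit{nonamenable} if $|\partial_ES|/|S|$ is bounded away from $0$ over finite nonempty sets $S$. In the non-oriented case $M_s$ equals the norm $\|N\|$ on $l^2(X)$. If in addition $X$ is nonamenable, there is $C_0<\infty$ such that
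\begin{equation}\label{eq:dirichlet}
\sum_xf(x)^2\le C_0\sum_{x,y}n_{xy}(f(x)-f(y))^2
\end{equation}
for all finitely supported $f$. For these two facts see \cite{Do} and \cite[Lemmas 3.11 and 3.13]{BZ1}.

\begin{defn}
The \textit{distortion} of $X$ is the sequence $D_n:=\max_{x,y}T^n_x/T^n_y$.
\end{defn}

The sequence $\min_xT^n_x$ is supermultiplicative and $\max_xT_x^n$ is submultiplicative. Hence $\min_xT_x^n\le M_w^n\le\max_xT^n_x$, and therefore
\begin{equation}\label{eq:dist}
M_w^n/D_n\le T^n_x\le D_nM_w^n\qquad\forall x\in X,\ n\in\N.
\end{equation}

Following \cite{BZ1}, $X$ is an \textit{$\cF$-multigraph} if it has a finite partition such that the number of edges from $x$ into each class depends only on the class of $x$. Regular and quasi-transitive graphs are examples. The Perron--Frobenius eigenvector of the quotient matrix lifts to an eigenfunction of $N$ lying between two positive constants. Thus $\sup_nD_n<\infty$ on every $\cF$-multigraph.

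\subsection{Generating functions}

Let $v_\lambda(x)$ be the probability of global survival starting from one particle at $x$. For $w\in[0,1]^X$ put
\[
F_\lambda(w):=\frac{\lambda Nw}{1+\lambda Nw},\qquad v_{\lambda,0}:=\one,\qquad v_{\lambda,k+1}:=F_\lambda(v_{\lambda,k}).
\]
We use the following facts from \cite[Section 3]{BZ2}. We have $v_{\lambda,k}\downarrow v_\lambda$ and $v_\lambda=F_\lambda(v_\lambda)$. Every $w\in[0,1]^X$ with $w\le F_\lambda(w)$ satisfies $w\le v_\lambda$. The function $v_\lambda$ is either identically zero or everywhere positive. The next lemma is a quantitative form of the linear criterion of \cite{BZ2}.

\begin{lem}\label{lem:linear}
If $w\in[0,1]^X$, $w\le\lambda Nw$ and $\lambda'>\lambda$, then $v_{\lambda'}\ge(1-\lambda/\lambda')w$.
\end{lem}
\begin{proof}
With $t:=1-\lambda/\lambda'$ we have $\lambda'N(tw)\ge tw/(1-t)\ge tw/(1-tw)$. This says that $F_{\lambda'}(tw)\ge tw$.
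\end{proof}

\subsection{Cutsets and energy}

A \textit{cutset} at $x$ is a set $\Pi$ of paths from $x$, of bounded length, which contains an initial segment of every infinite path from $x$. Put
\[
c_\lambda(x):=\inf_\Pi\sum_{\pi\in\Pi}\lambda^{|\pi|}n(\pi),\qquad M_b:=\sup\{\beta>0:\ c_{1/\beta}(o)>0\}.
\]
Thus $M_b$ is the branching number, in the sense of \cite{Ly1}, of the tree of paths from $o$. If only the cutsets $\{\pi:|\pi|=n\}$ were allowed, one would get $M_w^-$ instead.

Let $\mu$ be a probability measure on infinite paths from $x$, and let $\mu(\pi)$ be the probability of beginning with $\pi$. The \textit{energy} of $\mu$ is
\[
\cE_\lambda(\mu):=\sum_{\pi}\frac{\mu(\pi)^2}{\lambda^{|\pi|}n(\pi)},
\]
where the sum is over all finite paths from $x$, including the one of length $0$.

Finally, let $\lambda<1/M_s$ and let $S\ni o$ be finite. The restriction $N_S$ of $N$ to $S$ has spectral radius at most $M_s$, so $H_S:=\sum_{k\ge0}\lambda^kN_S^k$ converges. Put
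\[
\Psi_\lambda(S):=\lambda\sum_{x\in S,\,y\notin S}H_S(o,x)\,n_{xy}.
\]
This is the size of the boundary of $S$, with edges weighted by the Green function. It is the analogue of the quantity $\varphi_p(S)$ of Duminil-Copin and Tassion \cite{DT}.

\section{Main results}\label{sec:main}

\subsection{The critical value and the critical behavior}

\begin{teo}\label{th:general}
The following hold for every multigraph.
\begin{enumerate}[1.]
\item $\lambda_w=1/M_b$.
\item For all $\lambda>0$ and $x\in X$ we have $v_\lambda(x)=1/\inf_\mu\cE_\lambda(\mu)$. In particular the $\lambda_w$-BRW survives globally if and only if $\cE_{\lambda_w}(\mu)<\infty$ for some $\mu$.
\item If $\lambda<1/M_s$ then $c_\lambda(o)=\min\{1,\inf_S\Psi_\lambda(S)\}$. There is no pure weak phase if and only if $\inf_S\Psi_\lambda(S)=0$ for all $\lambda<1/M_s$.
\end{enumerate}
\end{teo}

\begin{proof}
1. Let $c_{\lambda,k}$ be defined as $c_\lambda$, using only cutsets whose paths have length at most $k$. A cutset at $x$ either contains the path $(x)$ or splits, according to the first step, into cutsets at the neighbors of $x$. Hence $c_{\lambda,0}=\one$ and $c_{\lambda,k+1}=\min\{1,\lambda Nc_{\lambda,k}\}$. Letting $k\to\infty$ gives $c_\lambda=\min\{1,\lambda Nc_\lambda\}$. Since $F_\lambda(w)\le\min\{1,\lambda Nw\}$, induction gives $v_{\lambda,k}\le c_{\lambda,k}$. Together with Lemma~\ref{lem:linear} we get
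\begin{equation}\label{eq:sandwich}
v_\lambda\le c_\lambda\le\frac{v_{\lambda'}}{1-\lambda/\lambda'}\qquad\forall\lambda'>\lambda.
\end{equation}
So $c_\lambda(o)$ is zero for $\lambda<\lambda_w$ and positive for $\lambda>\lambda_w$.

\smallskip
2. Let $\cE^k(\mu)$ be the part of $\cE_\lambda(\mu)$ coming from paths of length at most $k$. Let $p_y$ be the probability that the first step goes to $y$, and $\mu_y$ the conditional law of the path from $y$ onwards. Then $\cE^0(\mu)=1$ and
\begin{equation}\label{eq:energy}
\cE^{k+1}(\mu)=1+\sum_{y:\,p_y>0}\frac{p_y^2}{\lambda n_{xy}}\,\cE^k(\mu_y).
\end{equation}
Suppose that $\cE^k\ge1/v_{\lambda,k}(y)$ for all $y$ and all measures on paths from $y$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\cE^{k+1}(\mu)\ge1+\frac1{\lambda Nv_{\lambda,k}(x)}=\frac1{v_{\lambda,k+1}(x)} .
\]
By induction, $\cE_\lambda(\mu)\ge1/v_\lambda(x)$ for every $\mu$.

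Conversely, suppose that $v_\lambda>0$. Let $\mu^x$ be the law of the Markov chain started at $x$ with transition probabilities $n_{xy}v_\lambda(y)/Nv_\lambda(x)$. If $\cE^k(\mu^y)\le1/v_\lambda(y)$ for all $y$, which is true for $k=0$, then \eqref{eq:energy} gives
\[
\cE^{k+1}(\mu^x)\le1+\frac1{\lambda Nv_\lambda(x)}=\frac1{v_\lambda(x)}.
\]
Hence $\cE_\lambda(\mu^x)\le1/v_\lambda(x)$.

\smallskip
3. Let $w\in[0,1]^X$ satisfy $w\le\lambda Nw$ on $S$. Applying the nonnegative matrix $H_S=(\mathrm{Id}-\lambda N_S)^{-1}$ gives $w(o)\le\Psi_\lambda(S)$. Equality holds if $w=\lambda Nw$ on $S$ and $w=1$ outside $S$. Taking $w=c_\lambda$ shows that $c_\lambda(o)\le\min\{1,\inf_S\Psi_\lambda(S)\}$.

For the opposite inequality we may assume $c_\lambda(o)<1$. Given a finite set $B$, start from $\one$ and iterate the map which replaces $w$ by $\min\{1,\lambda Nw\}$ on $B$ and by $1$ outside $B$. The iterates decrease to a fixed point $w_B$. As $B\uparrow X$, the functions $w_B$ decrease to a solution of $w=\min\{1,\lambda Nw\}$. This solution is at most $c_{\lambda,k}$ for every $k$, hence at most $c_\lambda$. So for large $B$ the finite set $S:=\{w_B<1\}$ contains $o$, and the equality case gives $\Psi_\lambda(S)=w_B(o)$. Thus $\inf_S\Psi_\lambda(S)\le c_\lambda(o)$. The last claim follows from \eqref{eq:sandwich} and \eqref{eq:known}.
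\end{proof}

\begin{teo}\label{th:critical}
For every multigraph and every $n\ge1$ we have $1/M_w\le\lambda_w\le D_n^{1/n}/M_w$. In particular $\lambda_w=1/M_w$ if $\liminf_nD_n^{1/n}=1$. If $\sum_n1/D_n=\infty$, then $\lambda_w=1/M_w$ and the $\lambda_w$-BRW dies out globally almost surely.
\end{teo}

\begin{proof}
Let $\lambda=D_n^{1/n}/M_w$. The bounded function $w:=\sum_{k<n}\lambda^kT^k$ satisfies $\lambda Nw-w=\lambda^nT^n-1\ge0$ by \eqref{eq:dist}. Lemma~\ref{lem:linear}, applied to $w/\sup w$, gives $\lambda_w\le\lambda$. The lower bound is in \eqref{eq:known}.

If $\sum_n1/D_n=\infty$ then $\liminf_nD_n^{1/n}=1$, so $\lambda_w=1/M_w$. By the Cauchy--Schwarz inequality, $\sum_{|\pi|=n}\mu(\pi)^2/n(\pi)\ge1/T^n_o$ for every measure $\mu$ on paths from $o$. Using \eqref{eq:dist},
\[
\cE_{\lambda_w}(\mu)\ge\sum_n\frac{M_w^n}{T^n_o}\ge\sum_n\frac1{D_n}=\infty ,
\]
and Theorem~\ref{th:general} gives $v_{\lambda_w}(o)=0$.
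\end{proof}

\subsection{Nonamenability and weak phase}

\begin{teo}\label{th:nonam}
Let $X$ be a non-oriented multigraph such that
\begin{equation}\label{eq:half}
\limsup_{n\to\infty}\frac{\log D_n}{\log n}\le\frac12 .
\end{equation}
Then $\lambda_w<\lambda_s$ if and only if $X$ is nonamenable. If $X$ is amenable, the weaker assumption $\liminf_nD_n^{1/n}=1$ already implies $\lambda_w=\lambda_s$.
\end{teo}

The proofs in \cite{St,BZ1} use as a weight an eigenfunction lying between two positive constants. No such function need exist here, so we use an approximate eigenfunction whose oscillation diverges. The next lemma controls the resulting loss. Its gain of a small power $\kappa$ is what allows equality in \eqref{eq:half}.

\begin{lem}\label{lem:weight}
Let $X$ be non-oriented and nonamenable. There is $\kappa\in(0,1/2]$ with the following property. If $\phi:X\to[1,\infty)$ satisfies $\phi(y)\le2M\phi(x)$ whenever $n_{xy}>0$, then for all finitely supported $g$,
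\[
\sum_x\phi(x)^{2\kappa}g(x)^2\le4C_0\sum_{x,y}n_{xy}\phi(x)\phi(y)(g(x)-g(y))^2 .
\]
\end{lem}

\begin{proof}
Choose $\kappa\in(0,1/2]$ so small that $\theta:=(2M)^\kappa-1$ satisfies $4C_0M\theta^2\le1$. If $n_{xy}>0$ then $|\phi(x)^\kappa-\phi(y)^\kappa|\le\theta\phi(x)^\kappa$, so
\[
\big(\phi(x)^\kappa g(x)-\phi(y)^\kappa g(y)\big)^2\le2\theta^2\phi(x)^{2\kappa}g(x)^2+2\phi(y)^{2\kappa}(g(x)-g(y))^2 .
\]
Apply \eqref{eq:dirichlet} to $\phi^\kappa g$. The first terms on the right contribute at most $\frac12\sum_x\phi(x)^{2\kappa}g(x)^2$, which we move to the left. In the second terms we use $\phi(y)^{2\kappa}\le\phi(x)\phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonam}]
Under either assumption $\lambda_w=1/M_w$ by Theorem~\ref{th:critical}. So we have to compare $M_w$ with $M_s=\|N\|$.

Suppose that $X$ is amenable, and let $S$ be finite. At most $nM^{n-1}|\partial_ES|$ paths of length $n$ use an edge leading out of $S$. Hence by \eqref{eq:dist}
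\[
\|N\|^n\ge\frac{\langle\one_S,N^n\one_S\rangle}{|S|}\ge\frac{M_w^n}{D_n}-nM^{n-1}\frac{|\partial_ES|}{|S|}.
\]
Taking the supremum over $S$ gives $M_s\ge M_w/D_n^{1/n}$ for every $n$. Thus $M_s=M_w$.

Suppose now that $X$ is nonamenable and that \eqref{eq:half} holds. For $\eps\in(0,1/2)$ put
\[
\lambda:=\frac{1-\eps}{M_w},\qquad u(x):=\sum_{k\ge0}\lambda^kT^k_x,\qquad\phi:=\frac{u}{\inf u},\qquad\Delta:=\sup\phi .
\]
Since $u=1+\lambda Nu$, we have $N\phi\le\phi/\lambda$. As $\lambda\ge1/(2M)$, the function $\phi$ satisfies the hypothesis of Lemma~\ref{lem:weight}.

We first bound $\Delta$. Let $K:=\lceil\eps^{-1}\log^2\eps\rceil$. By \eqref{eq:dist}, for all $x,y\in X$,
\[
u(x)\le\Big(\max_{k\le K}D_k\Big)u(y)+\sum_{k>K}(1-\eps)^kD_k .
\]
Since $D_k=O(k)$, the last sum is $O\big((1-\eps)^{K/2}\eps^{-2}\big)$, which tends to $0$ as $\eps\to0$. Since $u\ge1$, \eqref{eq:half} yields
\begin{equation}\label{eq:Delta}
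\Delta\le\eps^{-1/2-o(1)}\qquad\text{as }\eps\to0 .
\end{equation}

Let $f$ be finitely supported and $g:=f/\phi$. Expanding the square and using the symmetry of $N$,
\[
\frac12\sum_{x,y}n_{xy}\phi(x)\phi(y)(g(x)-g(y))^2=\sum_x\frac{N\phi(x)}{\phi(x)}f(x)^2-\langle f,Nf\rangle\le\frac{\|f\|_2^2}\lambda-\langle f,Nf\rangle .
\]
By Lemma~\ref{lem:weight} the left-hand side is at least
\[
\frac1{8C_0}\sum_x\phi(x)^{2\kappa-2}f(x)^2\ge\frac{\Delta^{2\kappa-2}}{8C_0}\,\|f\|_2^2.
\]
As $N$ is symmetric with nonnegative entries, $\|N\|$ is the supremum of $\langle f,Nf\rangle/\|f\|_2^2$. Using \eqref{eq:Delta},
\[
M_s\le\frac{M_w}{1-\eps}-\frac{\Delta^{2\kappa-2}}{8C_0}\le M_w+2M_w\eps-\eps^{1-\kappa+o(1)} .
\]
The constant $\kappa>0$ does not depend on $\eps$, so the right-hand side is less than $M_w$ for small $\eps$.
\end{proof}

\begin{rem}
The symmetry of $N$ cannot be dropped, even when $D_n\equiv1$. On $\Z$ with $n_{x,x+1}=2$ and $n_{x,x-1}=1$ we have $M_s=2\sqrt2<3=M_w$, although the multigraph is amenable. Next, fix an end of the $3$-regular tree, and give each vertex two edges to its neighbor towards that end and one edge to each other neighbor. This multigraph is nonamenable. Half of the steps of a closed path go towards the end, so $M_s=\sqrt2\cdot2\sqrt2=4=M_w$ and there is no pure weak phase.
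\end{rem}

\subsection{Random multigraphs}

Let $(X,o)$ be a random rooted non-oriented multigraph, with degrees bounded by a constant $M$. It is \textit{unimodular} \cite{AL} if
\begin{equation}\label{eq:mtp}
\E\sum_yG(X,o,y)=\E\sum_yG(X,y,o)
\end{equation}
for every nonnegative Borel function $G$ of the isomorphism class of a doubly rooted multigraph. It is \textit{ergodic} if every event not depending on the root has probability $0$ or $1$. Local limits of finite graphs are unimodular, and so are clusters of invariant percolations on Cayley graphs. The distortion of such multigraphs is often exponential.

Ab\'ert, Fr\c aczyk and Hayes \cite[Theorem 1.4]{AFH} proved that $\lim_n(T^n_o)^{1/n}$ exists almost surely on unimodular graphs of bounded degree. In the ergodic case they identified it with the norm of the adjacency operator on the space of rooted graphs. We use the same operator, and our argument gives another proof that the limit exists.

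\begin{teo}\label{th:unimod}
Let $(X,o)$ be unimodular. For almost every realization, $\lambda_w=1/M_w=1/M_w^-$ and the $\lambda_w$-BRW dies out globally almost surely. If $(X,o)$ is also ergodic, then
\[
1/\lambda_w=\lim_n(\E\, T^n_o)^{1/n}=\sup_{n\ge1}(\E\, T^n_o)^{1/n},
\]
and there is a pure weak phase if and only if $\E\, T^n_o>M_s^n$ for some $n$.
\end{teo}

\begin{proof}
The quantity $v_{\lambda,k}(o)$ is continuous in $\lambda$ and depends only on a finite ball, so $v_\lambda(o)$ and $\lambda_w$ are measurable. Moreover $\lambda_w\in[1/M,1]$, and it does not depend on the root. By \eqref{eq:mtp},
\[
\cL f(X,o):=\lambda_w(X)\sum_yn_{oy}f(X,y)
\]
defines a bounded self-adjoint operator on the space $L^2$ of functions of $(X,o)$. We claim that $\|\cL\|\le1$.

Let $f$ be bounded and let $\phi>0$. From \eqref{eq:mtp} and the inequality $2f(o)f(y)\le f(o)^2\phi(y)/\phi(o)+f(y)^2\phi(o)/\phi(y)$ we get
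\[
\langle f,\cL f\rangle\le\E\big[f^2\,\cL\phi/\phi\big].
\]
Fix $t\in(0,1)$ and take $\phi=\phi_k:=v_{t\lambda_w,k}$. Then
\[
t\cL\phi_k=\frac{\phi_{k+1}}{1-\phi_{k+1}}\le\frac{\phi_k}{1-\phi_{k+1}},\qquad\text{so}\qquad t\langle f,\cL f\rangle\le\E\Big[\frac{f^2}{1-\phi_{k+1}}\Big].
\]
Now $1/(1-\phi_{k+1})=1+t\cL\phi_k\le1+M$, and $\phi_k\downarrow0$ because $t\lambda_w<\lambda_w$. Letting $k\to\infty$ and then $t\to1$ gives $\langle f,\cL f\rangle\le\E f^2$. Since $\cL$ is self-adjoint and preserves positivity, the claim follows.

The function $v:=v_{\lambda_w}$ satisfies $\cL v=v/(1-v)$. Hence
\[
\E\Big[\frac{v^2}{1-v}\Big]=\langle v,\cL v\rangle\le\E\,v^2,
\]
which forces $v=0$ almost surely. Next, $\E[\lambda_w^nT^n_o]=\langle\one,\cL^n\one\rangle\le1$. By Markov's inequality and the Borel--Cantelli lemma, $\lambda_wM_w\le1$ almost surely. With \eqref{eq:known} this gives $\lambda_w=1/M_w=1/M_w^-$.

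In the ergodic case $\lambda_w$ and $M_s$ are constants, and we have just seen that $(\E\,T_o^n)^{1/n}\le1/\lambda_w$. On the other hand $(\E\,T^n_o)^{1/n}\ge\E[(T^n_o)^{1/n}]\to1/\lambda_w$, by Jensen's inequality and bounded convergence. The last assertion follows since $\lambda_s=1/M_s$.
\end{proof}

Let $(p_k)_{1\le k\le d}$ be an offspring distribution with $0<p_d<1$. Let $\widehat\pr$ be the law of the tree whose root has $k+1$ children with probability proportional to $p_k/(k+1)$, while all other vertices reproduce independently according to $(p_k)$. This law is unimodular \cite[Example 1.1]{AL} and ergodic \cite{LPP}. Put $m_n:=\widehat\E\,T^n_o$; it is a rational function of $p_1,\dots,p_d$. Pemantle and Stacey \cite{PS} showed that a Galton--Watson tree may or may not have a pure weak phase. We obtain the exact criterion.

\begin{cor}\label{cor:GW}
For almost every Galton--Watson tree with offspring distribution $(p_k)$,
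\[
1/\lambda_w=M_w=\lim_nm_n^{1/n}=\sup_{n\ge1}m_n^{1/n},
\]
and the $\lambda_w$-BRW dies out globally almost surely. There is a pure weak phase if and only if $m_n>(2\sqrt d)^n$ for some $n$.
\end{cor}

\begin{proof}
Let $\varrho:=\sup_nm_n^{1/n}$. Deleting one branch at the root of a $\widehat\pr$-tree gives a tree whose law is equivalent to the Galton--Watson law. By Theorem~\ref{th:unimod} and monotonicity, the Galton--Watson tree has $M_w\le\varrho$ and $v_{1/\varrho}=0$ almost surely.

Conversely, pick $k<d$ with $p_k>0$, and take the first vertex with $d$ children in breadth-first order. This vertex, its first $k+1$ children and their descendants form a tree with law $\widehat\pr(\,\cdot\mid\deg o=k+1)$. Hence $\lambda_w\le1/\varrho$, and \eqref{eq:known} gives $\lambda_w=1/M_w=1/\varrho$. Finally $M_s=2\sqrt d$, as in \cite{PS}, because the tree embeds in the $(d+1)$-regular tree and contains $d$-ary trees of every finite depth.
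\end{proof}

\subsection{Examples}

We now show that the conditions on $D_n$ in Theorems~\ref{th:critical} and~\ref{th:nonam} are sharp.

\begin{teo}\label{th:sharp}
There are non-oriented multigraphs with each of the following properties.
\begin{enumerate}[1.]
\item Given $\eps>0$: $D_n\le(1+\eps)^n$ and $\lambda_w>1/M_w^-$.
\item Given a nondecreasing log-concave $\psi:\N\to(0,\infty)$ with $\psi(n)^{1/n}\to1$ and $\sum_n1/\psi(n)<\infty$: $D_n=O(\psi(n))$, $\lambda_w=\lambda_s$, and the $\lambda_w$-BRW survives globally.
\item Given $\alpha>1/2$: $D_n=O(n^\alpha)$, the multigraph is nonamenable, and $\lambda_w=\lambda_s$.
\end{enumerate}
\end{teo}

The three parts are proved in the three examples below. In the last two we use the following standard observation. If $h>0$ and $Nh=\sigma h$, then $n_{xy}h(y)/(\sigma h(x))$ are the transition probabilities of a Markov chain $(Z_n)$, and
\begin{equation}\label{eq:doob}
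\sigma^{-n}T^n_x=\E_x\big[h(x)/h(Z_n)\big].
\end{equation}

\begin{exm}\label{ex:tree}
Fix an integer $b>2^{36}$. Consider the tree rooted at $o$ in which a vertex at depth $k$ has one child if $\frac78 2^j\le k<2^j$ for some $j\ge3$, and $b$ children otherwise. Let $m=2^j$ with $j\ge3$. The spheres of radius $7m/8$ and $m$ both have $b^{3m/4+1}$ vertices.

If $7m/8\le n\le9m/8$, count the paths which go straight to depth $7m/8$ and then alternate steps towards and away from the root. This gives $T^n_o\ge b^{3m/4+(n-7m/8)/2}\ge b^{7n/9}$. If $9m/8\le n\le7m/4$, the paths which never turn back give $T^n_o\ge b^{n-m/4}\ge b^{7n/9}$. Thus $T_o^n\ge b^{7n/9}$ for all $n\ge7$.

On the other hand, a path of length $m+2i$ from $o$ to depth $m$ follows one of at most $2^{m+2i}$ sequences of depths. Each sequence is followed by at most $b^{3m/4+1+i}$ paths. The same count for closed paths gives $M_s\le2\sqrt b$. So if $\lambda<b^{-3/4}/2$ and $S_m$ is the ball of radius $m-1$, then
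\[
\Psi_\lambda(S_m)\le b\,(2\lambda b^{3/4})^m\sum_{i\ge0}(4b\lambda^2)^i\longrightarrow0\qquad\text{as }m\to\infty.
\]
By Theorem~\ref{th:general}, $1/\lambda_w\le2b^{3/4}<b^{7/9}\le M_w^-$.

Now add $q$ loops at every vertex, and mark the new quantities with a prime. Then $D_n'\le(1+(b+1)/q)^n$, which is at most $(1+\eps)^n$ for large $q$. Expanding $(N+q\,\mathrm{Id})^n$ gives $(M_w^-)'\ge q+b^{7/9}$. If $v'_\lambda>0$ then $Nv'_\lambda\ge(1/\lambda-q)v'_\lambda$, so $1/\lambda-q\le1/\lambda_w$ by Lemma~\ref{lem:linear}. Therefore $1/\lambda_w'\le q+2b^{3/4}<(M_w^-)'$.
\end{exm}

\begin{exm}\label{ex:critical}
Replacing $\psi(n)$ by $\psi(n+n_0)/\psi(n_0)$, which is $O(\psi(n))$, we may assume that $\psi(0)=1$ and $\psi(1)\le2$. Put $\ell(r):=\lfloor\log_2\psi(r)\rfloor$ for $r\ge0$ and $\ell(r):=0$ for $r<0$. By log-concavity, $\ell$ has increments in $\{0,1\}$ and $2^{\ell(r+n)-\ell(r)}\le2\psi(n)$.

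Take the tree rooted at $o$ in which every vertex has $8$ children, attach a half-line to $o$, and double every edge. Let $|x|$ denote the depth on the tree and the values $-1,-2,\dots$ along the half-line. Set $h(x):=2^{-\ell(|x|)}$. At a vertex $x$ of the tree, the children contribute $8$ or $16$ to $Nh(x)/h(x)$, and the remaining neighbor contributes $2$ or $4$. On the half-line $Nh/h=4$. We can therefore add loops so that $Nh=20h$.

From any $r\ge0$, the chain $|Z_n|$ moves to $r+1$ with probability at least $2/5$ and to $r-1$ with probability at most $1/5$. So with probability at least $1/2$ it never goes below $r$, and its expected number of visits to $r$ is at most $5$. By \eqref{eq:doob},
\[
1/2\le20^{-n}T^n_x\le2\psi(n)\qquad\forall x\in X.
\]
Hence $D_n\le4\psi(n)$ and $M_w=20$. Testing $N$ on indicators of long segments of the half-line gives $\|N\|\ge20$. Thus $\lambda_w=\lambda_s=1/20$.

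Let $\lambda=1/20$, and let $\mu$ be the law of $(Z_n)$ started at $o$ and conditioned never to enter the half-line. The unconditioned chain begins with a path $\pi$ ending at $x$ with probability $\pr_o(\pi)=\lambda^{|\pi|}n(\pi)h(x)$, and $\mu(\pi)\le2\pr_o(\pi)$. Consequently
\[
\cE_\lambda(\mu)\le4\sum_n\E_o\big[h(Z_n);\,|Z_n|\ge0\big]\le20\sum_{r\ge0}2^{-\ell(r)}\le40\sum_{r\ge0}\frac1{\psi(r)}<\infty .
\]
By Theorem~\ref{th:general} the critical process survives globally.

The same construction with $\psi(n)=\sqrt{n+1}$ and without the half-line gives a nonamenable multigraph with $D_n\to\infty$ and $D_n=O(\sqrt n)$. Theorems~\ref{th:critical} and~\ref{th:nonam} apply to it, although it is not an $\cF$-multigraph.
\end{exm}

\begin{exm}\label{ex:half}
We build a multigraph in which the chain $(Z_n)$ has, near every vertex, a trap for every time scale.

\smallskip
\textit{An auxiliary tree.} Vertices have types $(r,s)\in\N^2$, and $r$ is called the \textit{rank}. A vertex of rank $0$ is a leaf. A vertex of type $(r,s)$ with $r\ge1$ has three children, of types
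\[
(r-1,\,0),\qquad(r-1,\,s+1),\qquad(\min\{r-1,s^2\},\,0).
\]
Let $y_0,y_1,\dots$ be vertices such that $y_r$ has type $(r,0)$ and is the first child of $y_{r+1}$. Let $Y$ consist of these vertices and all their descendants. Every $y\in Y$ has a parent $y^+$. Define the \textit{level} $\ell$ by $\ell(y_r)=r$ and $\ell(y^+)=\ell(y)+1$.

The rank strictly decreases from parent to child. So the level of a vertex is at least its rank, and a vertex of rank $r$ has at most $r$ generations of descendants. We need the following property, for $k\ge1$ and $R:=k^2+k+2$:
\begin{itemize}
\item[(P)] from every vertex of rank at least $R$ there is a descending path of $R$ steps to a leaf whose $k^2$-th ancestor has rank $k^2$.
\end{itemize}
To see this, go to the first child once, then to the second child $k$ times, then to the third child, which has type $(k^2,0)$. Finally go to the first child $k^2$ times.

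\smallskip
\textit{The multigraph.} Fix an integer $L\ge8$. Let $X$ be the set of pairs $(y,w)$, where $y\in Y$ and $w$ is a word of length $\ell(y)$ in the letters $1,2,3,4$. Join $(y,w)$ to the four vertices $(y^+,wi)$, $1\le i\le 4$. This is a horocyclic product of two trees, as in \cite{DL}. Add $3L$ loops at $(y,w)$ whenever $y$ is a leaf.

From any vertex we can climb until the first coordinate is some $y_r$ and then descend to $(y_0,\emptyset)$, so $X$ is connected. Every vertex has four neighbors on the level above and at most three on the level below. Hence $|\partial_ES|\ge4|S|-3|S|=|S|$ for finite $S$, and $X$ is nonamenable.

The function $h(y,w):=L^{-\ell(y)}$ satisfies $Nh=\sigma h$ with $\sigma:=3L+4/L$. Let $f$ be equal to $h$ on the pairs whose first coordinate is $y_m$ or one of its descendants, and to $0$ elsewhere. Then $\|f\|_2\ge1$ and
\[
\langle f,Nf\rangle=\sigma\|f\|_2^2-4^{m+1}L^{-2m-1}.
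\]
Letting $m\to\infty$ gives $M_s\ge\sigma$.

The first coordinate of $(Z_n)$ is a Markov chain $(W_n)$ on $Y$. It moves to the parent with probability $4/(L\sigma)$ and to each child with probability $L/\sigma\ge1/4$; at a leaf it stays put with probability $3L/\sigma$. It is reversible with respect to $\beta^{\ell}$, where $\beta:=4/L^2$. Thus $\pr_y(W_t=y')\le\beta^{\ell(y')-\ell(y)}$ for all $t$, and for $j\ge1$
\begin{equation}\label{eq:climb}
\pr_y(\text{the $j$-th ancestor of $y$ is visited by time $n$})\le n\beta^j .
\end{equation}
By \eqref{eq:doob}, for $x=(y,w)$ we have $\sigma^{-n}T^n_x=\E_y\big[L^{\ell(W_n)-\ell(y)}\big]$. We bound this expectation uniformly in $y$.

\smallskip
\textit{Upper bound.} Let $i\ge1$ be minimal with $n(4/L)^i\le1$. Let $J\ge0$ be the largest $j$ such that the $j$-th ancestor of $y$ is visited by time $n$. Then $\ell(W_n)-\ell(y)\le J$. By \eqref{eq:climb}, the event $\{J>i\}$ contributes at most $n\sum_{j>i}(L\beta)^j\le1$ to the expectation.

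On $\{J\le i\}$, the vertex $W_n$ lies in the subtree of the $i$-th ancestor of $y$. The vertices of level less than $\ell(y)$ contribute at most $1$ altogether. This subtree has at most $3^{i+1}$ other vertices $y'$, and each contributes at most $(L\beta)^{\ell(y')-\ell(y)}\le1$. Hence
\begin{equation}\label{eq:upper}
\sigma^{-n}T^n_x\le3^{i+1}+2=O\big(n^{\log3/\log(L/4)}\big).
\end{equation}

\smallskip
\textit{Lower bound.} Let $k\ge1$ be minimal with $n\beta^{k^2}\le1/2$, so that
\[
R=k^2+k+2=(1+o(1))\frac{\log n}{\log(L^2/4)} .
\]
Let $\tau$ be the first time at which the rank of $W_t$ is at least $R$. If $\tau>0$, let $y^*$ be the highest vertex of rank less than $R$ among $y$ and its ancestors. Before time $\tau$ the chain stays in the finite subtree of $y^*$, where the level is at least $\ell(y)-R$, and $W_\tau$ is the parent of $y^*$. In all cases $\tau<\infty$ almost surely and $\ell(W_\tau)\ge\ell(y)$.

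After time $\tau$, with probability at least $4^{-R}$, the chain follows the path given by (P) to a leaf $z$, and $\ell(z)\ge\ell(y)-R$. By \eqref{eq:climb}, with conditional probability at least $1/2$ it then avoids the $k^2$-th ancestor of $z$ for $n$ steps. That ancestor has rank $k^2$, so all its descendants have level at least $\ell(z)$. On this event the level is at least $\ell(y)-R$ at all times up to $n$. Therefore
\begin{equation}\label{eq:lower}
\sigma^{-n}T^n_x\ge\tfrac12(4L)^{-R}=n^{-\log(4L)/\log(L^2/4)-o(1)} .
\end{equation}

By \eqref{eq:upper} we have $M_w\le\sigma\le M_s$, whence $\lambda_w=\lambda_s$. By \eqref{eq:upper} and \eqref{eq:lower},
\[
\limsup_n\frac{\log D_n}{\log n}\le\frac{\log3}{\log(L/4)}+\frac{\log(4L)}{\log(L^2/4)} .
\]
The right-hand side tends to $1/2$ as $L\to\infty$, so it is less than $\alpha$ for large $L$.
\end{exm}

\section{BRW on weighted graphs}\label{sec:weighted}

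Let now $N$ be any nonzero irreducible matrix of nonnegative real weights with bounded row sums, and let particles at $x$ breed at $y$ at rate $\lambda n_{xy}$. This covers site-breeding BRWs and processes of infinite range. The facts quoted from \cite{BZ2} are proved there in this generality. The proof of Theorem~\ref{th:general} does not use that the weights are integers, and when a vertex has infinitely many neighbors the limits pass through $N$ by dominated convergence. Thus Theorem~\ref{th:general} holds unchanged, and in particular
\[
\lambda_w=\inf\Big\{\lambda>0:\ \inf_\Pi\sum_{(x_0,\dots,x_k)\in\Pi}\lambda^k\,n_{x_0x_1}\cdots n_{x_{k-1}x_k}>0\Big\},
\]
where $\Pi$ ranges over the cutsets at $o$. This expresses $\lambda_w$ directly in terms of the weights of paths, as asked in \cite{BCZ}. Theorem~\ref{th:critical} also holds unchanged, with suprema and infima in the definition of $D_n$.

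\section{Open questions}\label{sec:open}

The proof of Theorem~\ref{th:nonam} still works for exponents slightly larger than $1/2$, by an amount that depends on the maximal degree and on the isoperimetric constant. This is why the degree has to grow in Example~\ref{ex:half} as $\alpha\downarrow1/2$. What is the optimal exponent when these two parameters are fixed?

The proof of Theorem~\ref{th:unimod} relies on self-adjointness. We do not know for which oriented unimodular multigraphs its conclusions remain true.

Finally, Corollary~\ref{cor:GW} certifies the presence of a pure weak phase by a finite computation, but not its absence. It would be interesting to have a more explicit description of the offspring distributions for which $\sup_nm_n^{1/n}=2\sqrt d$.

\end{document}
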